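# A short proof of the Kim–Shin classification of four-dimensional static and critical spaces with harmonic curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Shin classified locally the Riemannian four-manifolds with harmonic curvature that carry a nonconstant solution of $\nabla df=f(Rc-\frac R3g)+x\,Rc+y(R)g$. We give a short proof of their theorem. One pointwise curvature identity shows both that the Ricci tensor has a repeated eigenvalue and that its eigenvalues are locally constant on the level sets of $f$. The metric is then read off from a scalar linear ODE.

## 1. Introduction

Let $(M^4,g)$ be a connected Riemannian manifold, not necessarily complete, with Ricci tensor $Rc$ and scalar curvature $R$. It has *harmonic curvature* if its curvature tensor is divergence-free. Equivalently, $Rc$ is a Codazzi tensor: $(\nabla_XRc)Y=(\nabla_YRc)X$. In that case $R$ is constant and $\operatorname{div}Rc=0$.

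We consider the equation
$$\nabla df=f\Big(Rc-\frac R3g\Big)+x\,Rc+y(R)\,g, \tag{1}$$
where $x$ is a constant and $y(R)$ is a function of $R$. It includes the static, Miao–Tam, $V$-static and critical point equations.

Below, $c,a,\alpha,k$ are constants, $p(s)$ and $h(s)$ are positive functions on an interval, and $g_k$ is a metric of constant curvature $k$.

**Theorem** (Kim–Shin [KS, Theorem 1.1]). *Suppose that $g$ has harmonic curvature and $f$ is a nonconstant solution of (1). Then $\tilde M=\{f\neq -x,\ df\ne0\}$ is open and dense. Each point of $\tilde M$ has a neighborhood $V$ on which, up to isometry, one of the following holds.*

**(i)** *$R>0$, $x\frac R3+y(R)=0$, and $V$ is a domain in $\mathbb S^2(\frac R6)\times\mathbb S^2(\frac R3)$. Here $f=c\cos(\sqrt{R/6}\,s)-x$, where $s$ is the distance from a point in the first factor.*

**(ii)** *$R<0$, $x\frac R3+y(R)=0$, and $V$ is a domain in $\mathbb H^2(\frac R6)\times\mathbb H^2(\frac R3)$. The first factor has metric $ds^2+p^2dt^2$ with $p''+\frac R6p=0$, and $f=cp'-x$.*

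**(iii)** *$R=y(0)=0$, and $V$ is a domain in $\mathbb R\times W^3$. Here $(W^3,ds^2+h^2g_k)$ is a conformally flat, scalar-flat static space given by*
$$h''=\alpha h^{-2},\qquad (h')^2+2\alpha h^{-1}=k, \tag{2}$$
*and $f=ch'-x$.*

**(iv)** *$g=ds^2+h^2g_k$ is conformally flat, with*
$$h''+\frac R{12}h=ah^{-3},\qquad (h')^2+ah^{-2}+\frac R{12}h^2=k, \tag{3}$$
*and $f=f(s)$ is a nonconstant solution of*
$$h'f'-fh''=x\Big(h''+\frac R3h\Big)+y(R)h. \tag{4}$$
*If $h$ is constant, then also $f''+\frac R3(f+x)=0$.*

*Conversely, every $(V,g,f)$ in (i)–(iv) has harmonic curvature and satisfies (1).*

The warped products defined by (2) and (3) are those described by Kobayashi [Ko, §2], and (iii) is Example 3 of [KS].

The last sentence of (iv) is absent from the statement in arXiv:1604.03241, but the converse needs it. For example, $h=1$ and $f=s^2$ satisfy (3) and (4) with $R=a=k=x=y=0$, yet do not satisfy (1). We prove both directions with this sentence included.

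### Previous proofs

Kobayashi [Ko] and Lafontaine [La] treated conformally flat static spaces. The proof of the full theorem in [KS] has the following main stages.

1. Bochner-type computations of $\operatorname{tr}Rc^2$ and $\operatorname{tr}Rc^3$ show that the Ricci eigenvalues are constant on level sets (§3).
2. A long computation with the connection coefficients of an eigenframe and the Jacobi identity excludes three distinct eigenvalues tangent to a level set (§4).
3. Warped product coordinates are built from lemmas of an earlier paper on solitons, and a nonlinear ODE system is solved by elimination (§§5–7). The Einstein case is treated separately.

Later work extended parts of the theorem to higher dimensions. Kim [K1] treated the $n$-dimensional form of (1), assuming at most three Ricci eigenvalues. Li [Li] and Kim [K2] treated the static case $x=y=0$ without that assumption. Li goes through a multiply warped product decomposition, and Kim uses refined eigenframes and partial fractions. For the related soliton equations, Borges, Horácio and dos Santos [BHS] gave a more concise bound on the number of eigenvalues, again after a multiply warped decomposition.

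Each of [KS, Li, K2, BHS] first proves constancy of the eigenvalues, then analyzes the eigendistributions, and only then bounds the number of eigenvalues. I know of no proof of the full theorem above other than that of [KS].

### What is new

The contribution is the proof, and in particular the pointwise identity (11). It bounds the number of eigenvalues at the outset and also computes them, so it replaces stages 1 and 2 together. In stage 3, the Jacobi equation becomes a scalar ODE, and a single differentiation replaces the elimination.

We use no smooth eigenframes or connection coefficients, and the Einstein case needs no separate argument. The proof also gives the explicit set $\tilde M$ in the statement, with no condition on eigenvalue multiplicities.

### Tools and credit

We use the Gauss, Codazzi and Jacobi equations, the local de Rham splitting theorem, and the standard formulas for warped products. For the density of $\tilde M$ only, we use unique continuation [Ar]: on a connected Riemannian manifold, a solution of $\Delta v+Cv=0$, with $C$ constant, that vanishes on a nonempty open set vanishes identically. No result of [KS] or its successors is assumed.

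Several ingredients are borrowed, and are reproved below.

- The facts in §2 appear in [KS], following Cao and Chen [CC].
- Taking the divergence of the Ricci identity is familiar from the Bach tensor formulas of [CC] and [QY].
- Equation (12) with $\kappa=0$ appears in [K2, §3].
- It is classical that a Codazzi tensor with two constant eigenvalues is parallel; compare [Be, Chapter 16].

## 2. The level sets

Our convention is $\mathcal R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, so an orthonormal pair $X,Y$ has sectional curvature $\langle\mathcal R(X,Y)Y,X\rangle$. We identify symmetric 2-tensors with endomorphisms. Put
$$u=f+x,\qquad \kappa=x\frac R3+y(R),\qquad A=Rc-\frac R3\,\mathrm{Id},\qquad BX=\nabla_X\nabla u .$$
Then $\kappa$ is constant, $A$ is Codazzi and divergence-free, and (1) reads
$$B=uA+\kappa\,\mathrm{Id}. \tag{5}$$
The Ricci identity $\mathcal R(X,Y)\nabla u=(\nabla_XB)Y-(\nabla_YB)X$ therefore gives
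$$\mathcal R(X,Y)\nabla u=(Xu)\,AY-(Yu)\,AX. \tag{6}$$

The trace of (5) is $\Delta u+\frac R3u=4\kappa$. If $u$ were equal to a constant $u_0$ on a nonempty open set, then $(\Delta+\frac R3)(u-u_0)=0$ on $M$, and unique continuation would give $u\equiv u_0$. Hence $\tilde M=\{d(u^2)\neq0\}$ is open and dense. Until §6 we work on $\tilde M$.

Let $N=\nabla u/|\nabla u|$. By (6),
$$\mathcal R(N,Y)N=AY,\qquad \mathcal R(X,Y)N=0\qquad\text{for }X,Y\perp N. \tag{7}$$
The first equation shows that $A$ preserves $N^\perp$. So $AN=\lambda_0N$ for a smooth function $\lambda_0$, and $N$ is also an eigenvector of $B$. Consequently,
$$\nabla_NN=0,\qquad Y|\nabla u|=0,\qquad \nabla_YN=\frac{BY}{|\nabla u|}\qquad\text{for }Y\perp N. \tag{8}$$
Thus $|\nabla u|$ is locally a function of $u$. Setting $s=\int du/|\nabla u|$, we get $N=\nabla s$, $u=u(s)$ and $u'=|\nabla u|>0$. Since $u''=u\lambda_0+\kappa$, the function $\lambda_0$ depends only on $s$.

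## 3. A pointwise identity

Fix a point and an orthonormal eigenbasis $e_0=N,e_1,e_2,e_3$ of $A$ at that point, with eigenvalues $\lambda_0,\dots,\lambda_3$. The indices $i,j,l$ range over $\{1,2,3\}$. Let $K_{ij}$ be the sectional curvature of the plane spanned by $e_i,e_j$, and put $K_{ii}=0$.

By (7), the plane spanned by $e_0,e_i$ has curvature $-\lambda_i$. Writing the Ricci curvatures as sums of sectional curvatures gives
$$\sum_j\lambda_j=-\lambda_0-\frac R3,\qquad \sum_jK_{ij}=2\lambda_i+\frac R3. \tag{9}$$
The three equations on the right determine $K_{12},K_{23},K_{31}$:
$$K_{ij}=\lambda_i+\lambda_j-\lambda_l+\frac R6\qquad\text{for }\{i,j,l\}=\{1,2,3\}. \tag{10}$$

**Lemma.** *For all $i,j$,*
$$(\lambda_i-\lambda_j)(uK_{ij}-\kappa)=0. \tag{11}$$

*Proof.* Take the divergence of (6) in the argument $X$. Since $\mathcal R$ and $A$ are divergence-free,
$$\sum_{\nu=0}^3\mathcal R(e_\nu,Y)Be_\nu=(\operatorname{tr}B)\,AY-ABY+(\nabla_{\nabla u}A)Y .$$
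By the Codazzi property and $A\nabla u=\lambda_0\nabla u$, the last term equals
$$(\nabla_YA)\nabla u=(Y\lambda_0)\nabla u+\lambda_0BY-ABY.$$
Put $Y=e_i$ and take the inner product with $e_i$. With $b_\nu=u\lambda_\nu+\kappa$ denoting the eigenvalues of $B$, this gives
$$\lambda_ib_0-\sum_jK_{ij}b_j=\lambda_ib_0+\lambda_i\sum_jb_j-(2\lambda_i-\lambda_0)b_i .$$
By (9), $2\lambda_i-\lambda_0=\sum_j(K_{ij}+\lambda_j)$. Writing $Q_{ij}$ for the left side of (11), we obtain
$$0=\sum_j\big[(K_{ij}+\lambda_j)b_i-(K_{ij}+\lambda_i)b_j\big]=\sum_jQ_{ij}.$$
Since $Q_{ij}=-Q_{ji}$, this says that $Q_{12}=Q_{23}=Q_{31}$.

On the other hand, (10) gives $Q_{ij}=(\lambda_i-\lambda_j)(C-2u\lambda_l)$, where $C$ is independent of the indices. The cyclic sums of $\lambda_i-\lambda_j$ and of $(\lambda_i-\lambda_j)\lambda_l$ both vanish. So $Q_{12}+Q_{23}+Q_{31}=0$, and all three terms are zero. ∎

If $\lambda_1,\lambda_2,\lambda_3$ were pairwise distinct, (11) would give $K_{12}=K_{13}$. But $K_{12}-K_{13}=2(\lambda_2-\lambda_3)$ by (10). Hence at each point, after relabeling, one of the following holds:

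- **(a)** $\lambda_1=\lambda_2=\lambda_3$;
- **(b)** $\lambda_1\neq\lambda_2=\lambda_3$, and $K_{12}=\lambda_1+\dfrac R6=\dfrac\kappa u$.

## 4. The metric is a warped product

Fix a point of $\tilde M$ and normalize $s=0$ there. Let $\Sigma$ be a small connected piece of the level set through this point. The flow of $N$ identifies a neighborhood of the point with $I\times\Sigma$, where $I$ is an interval and $N=\partial_s$. We shrink $I$ and $\Sigma$ as needed.

**The principal curvatures of $\Sigma$ are constant.** On $\Sigma$, both $u$ and $\lambda_1+\lambda_2+\lambda_3=-\lambda_0-\frac R3$ are constant. Given these two constants, each of (a) and (b) determines the unordered triple $\lambda_1,\lambda_2,\lambda_3$. This triple is continuous and takes at most two values on $\Sigma$, so it is constant.

By (8), the shape operator $S=\nabla N|_{T\Sigma}$ equals $(uA+\kappa\,\mathrm{Id})/u'$. It therefore has constant eigenvalues $\zeta_1$ and $\zeta_2=\zeta_3$, with $\zeta_1\ne\zeta_2$ exactly in case (b).

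**In case (b), $\Sigma$ splits.** Let $D$ be the Levi-Civita connection of $\Sigma$. Let $P=(S-\zeta_2\mathrm{Id})/(\zeta_1-\zeta_2)$ be the orthogonal projection onto the $\zeta_1$-eigenline. By (7) and the Codazzi equation of a hypersurface, $S$ is a Codazzi tensor on $\Sigma$, and hence so is $P$. Thus $\langle(D_XP)Y,Z\rangle$ is totally symmetric.

Differentiating $P^2=P$ shows that this expression vanishes when $Y$ and $Z$ lie in the same eigenspace of $P$. Among any three eigenvectors, two lie in the same eigenspace. Hence $DP=0$. The metric of $\Sigma$ is therefore locally a product $dt^2+\tilde g$, where $\partial_t$ spans the $\zeta_1$-eigenline and $\tilde g$ is a surface metric.

In case (a), let $\tilde g$ denote the whole metric of $\Sigma$.

**The flow rescales each eigenspace.** Let $X\in T\Sigma$ satisfy $SX=\zeta X$, and let $J(s)$ be its image under the flow of $N$. This is a Jacobi field orthogonal to $N$. By (8) and (7),
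$$u'J'=uAJ+\kappa J,\qquad J''=\mathcal R(N,J)N=AJ.$$
So the components of $J$ in a parallel frame satisfy the scalar equation
$$uw''+\kappa w=u'w'. \tag{12}$$
This equation is regular because $u\neq0$. Hence $J(s)$ is $w(s)$ times the parallel translate of $X$, where $w$ solves (12) with $w(0)=1$ and $w'(0)=\zeta$.

Let $p$ and $h$ be these solutions for $\zeta_1$ and $\zeta_2$, so that $p=h$ in case (a). We have shown that
$$g=ds^2+h^2\tilde g\quad\text{in case (a)},\qquad g=ds^2+p^2dt^2+h^2\tilde g\quad\text{in case (b)}.$$
Moreover, $AJ=J''$ shows that the vectors tangent to the factors are eigenvectors of $A$, with
$$\lambda_1=p''/p,\qquad \lambda_2=\lambda_3=h''/h.$$

Let $\tilde K$ be any sectional curvature of $\tilde g$, and choose $e_2,e_3$ to span the corresponding plane. The Gauss equation gives $K_{23}=(\tilde K-(h')^2)/h^2$, so (10) becomes
$$\tilde K=(h')^2+2hh''+\Big(\frac R6-\frac{p''}p\Big)h^2. \tag{13}$$
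The left side is independent of $s$, and the right side depends only on $s$. Thus $\tilde g$ has constant curvature $k$.

## 5. Identifying the models

Every metric $ds^2+h^2g_k$ is conformal to the product of a line and a space form, and so is locally conformally flat.

**Case (a).** Here (13) reads $k=(h')^2+hh''+\frac R6h^2$. Define
$$a=h^2\Big(k-(h')^2-\frac R{12}h^2\Big)=h^3\Big(h''+\frac R{12}h\Big).$$
The first expression has derivative $2hh'\big(k-(h')^2-hh''-\frac R6h^2\big)=0$. So $a$ is constant and (3) holds. Equation (12) for $h$ is exactly (4).

If $h$ is constant, then $\kappa=0$ by (12) and $\lambda_0=-\frac R3$ by (9), so $u''=-\frac R3u$. This proves (iv).

**Case (b).** By continuity, (b) holds on all of $I\times\Sigma$ for small $I$. The Gauss equation gives $K_{12}=-p'h'/(ph)$, so $K_{12}=\kappa/u$ becomes
$$up'h'+\kappa ph=0.$$
Differentiate this and use (12) for $p$ and $h$:
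$$0=u'p'h'+(up''+\kappa p)h'+(uh''+\kappa h)p'=3u'p'h'.$$
Hence $p'h'=0$ and $\kappa=0$. Now (b) and (13) give
$$p''+\frac R6p=0,\qquad k=(h')^2+2hh''+\frac R3h^2. \tag{14}$$

Since $p'(0)\ne h'(0)$, one of $p,h$ has nowhere vanishing derivative for small $I$. Call it $w$. The other is then identically $1$. By (12), $(u/w')'=0$, so $u=cw'$.

*Suppose $w=p$ and $h=1$.* By (14), $g$ is the product of the surface $ds^2+p^2dt^2$, of curvature $\frac R6$, and a surface of curvature $\frac R3$. Also $R\neq0$, because $0\ne u'=cp''=-\frac R6cp$.

If $R<0$, this is (ii). If $R>0$, translate $s$ so that $p$ is a positive multiple of $\sin(\sqrt{R/6}\,s)$ with $0<\sqrt{R/6}\,s<\pi$. After rescaling $t$, the coordinates $(s,t)$ are geodesic polar coordinates on $\mathbb S^2(\frac R6)$, and we obtain (i).

*Suppose $w=h$ and $p=1$.* By (14), $R=0$ and $k=(h')^2+2hh''$. In particular $y(0)=\kappa=0$. Define
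$$2\alpha=h\big(k-(h')^2\big)=2h^2h''.$$
The first expression has derivative $h'\big(k-(h')^2-2hh''\big)=0$. So $\alpha$ is constant and (2) holds. This is (iii); the computation in §6 shows that $W^3$ is scalar-flat and static.

## 6. The converse

Each model is a product $W\times F$. Here $g_W=ds^2+w^2g_k$ has an $m$-dimensional fiber, $\dim F=3-m$, and $Rc_F=\frac R3g_F$. Put $\lambda=w''/w$. The data are as follows.

| Model | $m$ | $w$ | $F$ | $\lambda$ |
|---|---|---|---|---|
| (i), (ii) | $1$ | $p$ | surface of curvature $R/3$ | $-R/6$ |
| (iii) | $2$ | $h$ | line, with $R=0$ | $\alpha w^{-3}$ |
| (iv) | $3$ | $h$ | point | $aw^{-4}-R/12$ |

For $m=1$ the fiber metric is $dt^2$ and $k$ plays no role. In (i) we take $p=\sin(\sqrt{R/6}\,s)$, and the poles are covered by continuity.

Put $\lambda_0=-m\lambda-\frac R3$. In each row, substitution using (2) or (3) gives
$$(m-1)\frac{k-(w')^2}{w^2}=2\lambda+\frac R3,\qquad \lambda'=(\lambda_0-\lambda)\frac{w'}w. \tag{15}$$
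The second identity is equivalent to $w'''=\lambda_0w'$.

**Harmonic curvature.** The Ricci eigenvalues of $W$ are $-m\lambda$ on $\partial_s$ and $-\lambda+(m-1)(k-(w')^2)/w^2$ on the fiber. By (15), $A=Rc-\frac R3g$ has eigenvalue $\lambda_0$ on $\partial_s$, $\lambda$ on the fiber, and $0$ on $F$. Thus $\operatorname{tr}A=-\frac R3$, so the scalar curvature is indeed $R$, and
$$A=\lambda g_W+(\lambda_0-\lambda)\,ds^2 .$$
It suffices to check the Codazzi equation for $X,Y$ tangent to $W$. Since $\nabla ds=\frac{w'}w(g_W-ds^2)$, we have
$$(\nabla_XA)Y-(\nabla_YA)X=\Big(\lambda'-(\lambda_0-\lambda)\frac{w'}w\Big)\big(ds(X)Y-ds(Y)X\big)=0 .$$
So the curvature is harmonic.

**Equation (1).** The Hessian of $u(s)$ has eigenvalue $u''$ on $\partial_s$, $u'w'/w$ on the fiber, and $0$ on $F$. Hence (5) is equivalent to
$$u'w'=uw''+\kappa w,\qquad u''=\lambda_0u+\kappa, \tag{16}$$
together with $\kappa=0$ when $\dim F>0$.

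In (i)–(iii) we have $\kappa=0$ and $u=cw'$. The first equation of (16) is then immediate, and the second follows from $w'''=\lambda_0w'$. In (iii), restricting (5) to $W^3$ gives the scalar-flat static equation $\nabla du=u\,Rc_W$.

In (iv), the first equation of (16) is (4). Its derivative is
$$w'\,(u''-\lambda_0u-\kappa)=0.$$
If $w$ is nonconstant, then $w'$ vanishes on no interval, by uniqueness for the first ODE in (3). The second equation of (16) follows by continuity. If $w$ is constant, then $\kappa=0$ and $\lambda_0=-\frac R3$, so the second equation of (16) is the last condition in (iv).

This completes the proof of the theorem. ∎

## References

[Ar] N. Aronszajn, *A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order*, J. Math. Pures Appl. 36 (1957), 235–249.

[Be] A. L. Besse, *Einstein Manifolds*, Springer, 1987.

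[BHS] V. Borges, M. A. R. M. Horácio and J. P. dos Santos, *The Ricci tensor of a gradient Ricci soliton with harmonic Weyl tensor*, arXiv:2510.11939; and *Local structure of gradient almost Ricci solitons with harmonic Weyl tensor*, arXiv:2510.13057.

[CC] H.-D. Cao and Q. Chen, *On Bach-flat gradient shrinking Ricci solitons*, Duke Math. J. 162 (2013), 1149–1169.

[K1] J. Kim, *Static and related critical spaces with harmonic curvature and three Ricci eigenvalues*, J. Korean Math. Soc. 57 (2020), 1435–1449; erratum, 59 (2022), 649–650.

[K2] J. Kim, *Vacuum static spaces with harmonic curvature*, Math. Nachr. 299 (2026), 1249–1263; arXiv:2308.15924.

[KS] J. Kim and J. Shin, *Four-dimensional static and related critical spaces with harmonic curvature*, Pacific J. Math. 295 (2018), 429–462. Numbering follows arXiv:1604.03241.

[Ko] O. Kobayashi, *A differential equation arising from scalar curvature function*, J. Math. Soc. Japan 34 (1982), 665–675.

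[La] J. Lafontaine, *Sur la géométrie d'une généralisation de l'équation différentielle d'Obata*, J. Math. Pures Appl. 62 (1983), 63–72.

[Li] F. Li, *Vacuum static spaces with harmonic curvature*, arXiv:2102.01280.

[QY] J. Qing and W. Yuan, *A note on static spaces and related problems*, J. Geom. Phys. 74 (2013), 18–27.
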